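\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,cite}
\newcommand{\ep}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Threshold diagrams in nonrelativistic QCD\\ and the $L$-function of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sunset, vertex, and box diagrams with an elliptic subgraph that enter the two-loop matching of QCD and QED onto their nonrelativistic effective theories. In the physical case of equal masses, their finite parts have so far been given by eight binomial sums or by elliptic polylogarithms. We prove closed formulas in which only two hypergeometric series remain, both free of harmonic numbers. The other constants are $\pi$, $\zeta(3)$, complete elliptic integrals, and the value $L(E_{20},2)$ of the $L$-function of an elliptic curve of conductor 20. We also correct the published four-point constants. For unequal masses, we derive series representations that are exact in the space-time dimension and hold for a self-energy insertion of sunset type with any number of loops and arbitrary masses and indices.
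\end{abstract}

\section{Introduction}
\label{sec:intro}

Single-scale Feynman integrals of polylogarithmic type can usually be reduced to a short list of familiar numbers, such as zeta values. Much less is known in the elliptic case. Elliptic polylogarithms provide a general language there, but it is often unclear which of their special values are new and which are classical constants in disguise. Values of $L$-functions have been identified in a number of on-shell sunset integrals with three or more loops \cite{BKV3,Zhou}. In this paper, we show that such a value also occurs in the two-loop diagrams describing quarkonium and parapositronium decays.

We consider $\gamma(q_1)+\gamma(q_2)\to f(p)+\bar f(p)$ at threshold, so that $q_1^2=q_2^2=0$, $p=(q_1+q_2)/2$, and $p^2=m^2$. In $d=4-2\ep$ dimensions, we define
\begin{equation}
F_{b_1b_2b_3}[\Pi]=\int\frac{d^dk}{i\pi^{d/2}}\,
\frac{\Pi(Q^2)}{D_1^{b_1}D_2^{b_2}D_3^{b_3}}\,,\qquad Q^2=-(k+q_1-p)^2\,,
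\label{def}
\end{equation}
where $D_1=m^2-(k+q_1)^2$, $D_2=m^2-(k-q_2)^2$, $D_3=m^2-k^2$, and $\Pi$ is a self-energy insertion. If $\Pi$ is the Euclidean one-loop bubble $\Pi_{a_1a_2}$ with two lines of mass $M$ and indices $a_1,a_2$, we write $F_{b_1b_2b_3a_1a_2}$. This is $(-1)^{1+\sum a_j+\sum b_j}$ times the integral $J^{mM}_{b_1b_2b_3a_1a_2}$ of Kniehl, Kotikov, Onishchenko, and Veretin \cite{KKOV}.

In Ref.~\cite{KKOV}, which extends the sunset calculation of Ref.~\cite{KKOV05}, these diagrams were obtained through $\OO(1)$ as series in $x=m^2/M^2$. For $m=M$, the results were written in terms of eight binomial sums, three of which contain harmonic numbers. That reduction rests on relations found numerically with the PSLQ algorithm. Hypergeometric series exact in $d$ are known for the sunset \cite{KK} and for all master integrals of this family \cite{BKO}. Representations by elliptic polylogarithms and related iterated integrals were given in Refs.~\cite{CJQ,Bezuglov,CMK}. The most complete equal-mass calculation is that of Ref.~\cite{ABDO}, which uses elliptic polylogarithms and iterated Eisenstein integrals. The connection of the sunset with Mahler measures, and hence with $L$-functions, is discussed in Refs.~\cite{BV,Vanhove,BKV}. To our knowledge, it has not been used to evaluate the threshold diagrams.

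Our main result is as follows. Put $m=M=1$, multiply each diagram by $e^{2\ep\gamma_E}$, and let $\Lambda=\frac12(\ep^{-2}+\ep^{-1}+1+\zeta_2)$, with $\zeta_n=\zeta(n)$. Up to terms of $\OO(\ep)$, we have
\begin{align}
F_{00111}&=-\frac{3}{2\ep^2}-\frac{19}{4\ep}-\frac{85}{8}-\frac{\pi^2}{4}+\frac53S_*+\frac{10}{3}S'_*\,,&
F_{00112}&=\Lambda-1-\frac{10}{3}S'_*\,,\nonumber\\
F_{01111}&=\Lambda-3+\frac53S_*-\frac{10}{3}S'_*-2V\,,&
F_{01112}&=V\,,\nonumber\\
F_{11111}&=\frac{\pi^2}{8\ep}+\frac74\zeta_3-\frac{\pi^2}{3}+\frac53S_*-V\,,&
F_{11112}&=\frac{7\pi^2}{48}-\frac{5}{12}S_*\,,
\label{six}
\end{align}
where
\begin{align}
S_*&=\frac12\,{}_3F_2\left(\begin{matrix}1,1,1\\ \frac54,\frac74\end{matrix}\,\bigg|-\frac14\right)+\frac{\pi\bK}{2\cdot5^{1/4}}\,,
\label{resS}\\
S'_*&=\left(\frac{5-3\sqrt5}{20}+\frac{3\sqrt5}{10}\,\frac{\bE}{\bK}\right)S_*-\frac{9\cdot5^{1/4}}{2\pi\bK}\,\LL\,,
\label{resSp}\\
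V&=\frac54\,\LL-\frac18\sum_{n=0}^\infty w_n\,\frac{4n^2+10n+5}{(n+1)(2n+1)^2}\,.
\label{resV}
\end{align}
Here,
\begin{equation}
w_n=\frac{(-16)^n}{\binom{2n}{n}\binom{4n}{2n}(4n+1)(4n+3)}
=\frac13\,\frac{(n!)^2}{(\frac54)_n(\frac74)_n}\left(-\frac14\right)^n ,
\label{wn}
\end{equation}
$\bK$ and $\bE$ are the complete elliptic integrals of the first and second kinds with squared modulus $(5-\sqrt5)/10$, and
\begin{equation}
\LL=L(E_{20},2)=\sum_{n=1}^\infty\frac{c_n}{n^2}\,,\qquad
\sum_{n=1}^\infty c_nq^n=q\prod_{n=1}^\infty(1-q^{2n})^2(1-q^{10n})^2\,.
\end{equation}
The new statements are Eqs.~\eqref{resS}--\eqref{resV}. Their derivation is analytic and involves no numerical fitting. Its main ingredients are a sum rule for Bessel integrals, which goes back to Zhou \cite{Zhou}, and a theorem of Rogers and Zudilin \cite{RZ}. Our second result, Eqs.~\eqref{ser2}--\eqref{ser4}, extends the series of Refs.~\cite{KKOV,KK,BKO} to insertions with any number of lines, with arbitrary masses and complex indices.

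In Section~\ref{relation}, we write the diagrams in coordinate space, and in Section~\ref{kernels}, we compute the one-loop kernels. Section~\ref{diagrams} contains the series representations and the proof of Eqs.~\eqref{six}--\eqref{resV}. We conclude in Section~\ref{conclusion}. The sum rule is derived in Appendix~\ref{appA}, and the required elliptic integral is evaluated in Appendix~\ref{appB}.

\section{Relation between one- and multiloop diagrams}
\label{relation}

We set $\nu=d/2-1=1-\ep$ and use the coordinate-space technique reviewed in Ref.~\cite{GKP}, with the variable $\rho=r^2/4$. It is convenient to introduce
\begin{equation}
f_\nu(u)=u^{-\nu/2}I_\nu(2\sqrt u)=\sum_{k=0}^\infty\frac{u^k}{k!\,\Gamma(1+\nu+k)}\,,\qquad
g_\nu(u)=2u^{-\nu/2}K_\nu(2\sqrt u)\,.
\end{equation}
Both functions solve $uy''+(1+\nu)y'=y$, and they satisfy
\begin{gather}
f_\nu'=f_{\nu+1}\,,\qquad g_\nu'=-g_{\nu+1}\,,\qquad f_1g_0+f_0g_1=\frac1u\,,\nonumber\\
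(u^\nu f_\nu)'=u^{\nu-1}f_{\nu-1}\,,\qquad (u^\nu g_\nu)'=-u^{\nu-1}g_{\nu-1}\,.
\label{rules}
\end{gather}
A Euclidean propagator with index $a$ becomes
\begin{equation}
G_{m,a}(\rho)=\int\frac{d^dk}{\pi^{d/2}}\,\frac{e^{ik\cdot r}}{(k^2+m^2)^a}
=\frac{(m^2)^{\nu+1-a}}{\Gamma(a)}\,g_{\nu+1-a}(m^2\rho)\,.
\end{equation}
Let the insertion consist of $N$ parallel lines with masses $M_j>0$ and indices $a_j$, so that Eq.~\eqref{def} is an $N$-loop diagram. With $W=\prod_jG_{M_j,a_j}$, the angular integration gives
\begin{equation}
\Pi(Q^2)=\int_0^\infty d\rho\,\rho^\nu f_\nu(-Q^2\rho)\,W(\rho)
=\sum_{k=0}^\infty\frac{(-Q^2)^k\,\MM(1+\nu+k)}{k!\,\Gamma(1+\nu+k)}\,,
\label{Pi}
\end{equation}
where the series converges for small $Q^2$ and
\begin{equation}
\MM(s)=\int_0^\infty d\rho\,\rho^{s-1}W(\rho)
\end{equation}
are the vacuum moments of the insertion. Closing the insertion with a line of mass $m$ and index $b$ produces a two-point function of the Minkowskian momentum squared $t$,
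\begin{equation}
\sigma_b(t)=\int_0^\infty d\rho\,\rho^\nu f_\nu(t\rho)\,G_{m,b}(\rho)\,W(\rho)\,.
\label{master}
\end{equation}
We first assume that $1/2<\nu<2$, $\nu\ne1$, and $\re a_j>\nu+1$. Then $W$ is bounded, and all integrals in Section~\ref{kernels} converge. Other values are reached by analytic continuation.

\section{One-loop kernels}
\label{kernels}

\subsection{Two-point case}

Since $(q_1-p)^2=-m^2$, we have $F_{001}=\sigma_1(-m^2)$, while $F_{010}=\sigma_1(m^2)$. The kernels in Eq.~\eqref{master} are thus
\begin{equation}
\KK^\pm_\nu(u)=f_\nu(\pm u)\,g_\nu(u)=\sum_{k=0}^\infty\left[h_k^\pm(\nu)\,u^{k-\nu}+s_k^\pm(\nu)\,u^k\right].
\label{Kdef}
\end{equation}
To find the coefficients, we write $g_\nu=\pi(u^{-\nu}f_{-\nu}-f_\nu)/\sin\pi\nu$ and use the Cauchy product
\begin{equation}
f_\nu(\pm u)f_\beta(u)=\sum_{k=0}^\infty\frac{{}_2F_1(-k,-k-\beta;1+\nu;\pm1)}{k!\,\Gamma(1+\nu)\Gamma(1+\beta+k)}\,u^k\,.
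\end{equation}
At argument $+1$, Gauss's theorem applies. At argument $-1$, Kummer's theorem applies both for $\beta=\nu$ and for $\beta=-\nu$. The outcome is
\begin{align}
h_k^+&=\frac{(-1)^k(2k)!\,\Gamma(\nu-k)}{(k!)^2\,\Gamma(1+\nu+k)}\,,&
s_k^+&=\frac{(-1)^k\,\Gamma(-\nu-k)\Gamma(1+2\nu+2k)}{k!\,\Gamma(1+\nu+k)\Gamma(1+2\nu+k)}\,,\nonumber\\
h_k^-&=\frac{(-1)^k\,\Gamma\left(\frac{\nu-k}{2}\right)}{2\,k!\,\Gamma\left(1+\frac{\nu+k}{2}\right)}\,,&
s_{2n}^-&=\frac{(-1)^n\,\Gamma(-\nu-2n)}{n!\,\Gamma(1+\nu+n)}\,,\qquad s^-_{2n+1}=0\,.
\label{coef}
\end{align}

\subsection{Three-point case}

As $q_2$ is lightlike, $yD_2+(1-y)D_3=m^2-(k-yq_2)^2$. The external momentum of the resulting two-point function has the square $(q_1-p+yq_2)^2=(2y-1)m^2$. One Feynman parameter and Eq.~\eqref{rules} therefore give
\begin{equation}
F_{011}=\frac{1}{2m^2}\int_{-m^2}^{m^2}dt\,\sigma_2(t)
=\frac{(m^2)^{\nu-2}}{2}\int_0^\infty d\rho\,\rho^{\nu-1}\left[\KK^+_{\nu-1}-\KK^-_{\nu-1}\right](m^2\rho)\,W(\rho)\,.
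\label{vertex}
\end{equation}

\subsection{Four-point case}

As in Ref.~\cite{KKOV}, we use the linear dependence of the denominators, $D_1+D_2=2Q^2$. Together with the symmetry $q_1\leftrightarrow q_2$, it implies
\begin{equation}
F_{111}[\Pi]=\Pi(0)\,C+F_{011}\left[\frac{\Pi(Q^2)-\Pi(0)}{Q^2}\right],\qquad C=F_{111}[1]\,.
\label{box}
\end{equation}
The subtracted insertion has the form of Eq.~\eqref{Pi}, with $W$ and $\MM$ replaced by
\begin{equation}
W_1(\rho)=-\int_\rho^\infty\frac{d\rho'}{\rho'^{\,1+\nu}}\int_{\rho'}^\infty d\rho''\rho''^{\,\nu}W(\rho'')\,,\qquad
\MM_1(s)=-\frac{\MM(s+1)}{s(s-\nu)}\,.
\label{M1}
\end{equation}
This follows by comparing the Taylor coefficients in Eq.~\eqref{Pi}. The constant $C$ is the one-loop triangle at threshold. It equals $\Gamma(1+\ep)(m^2)^{-1-\ep}$ times the integral of $(1-4y_1y_2)^{-1-\ep}$ over $y_i>0$, $y_1+y_2<1$. Substituting $y_{1,2}=\eta(1\pm v)/2$ and integrating over $\eta$, we find
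\begin{equation}
(m^2)^{1+\ep}\,C=\frac{\Gamma(\ep)}{2}\int_0^1dv\,\frac{v^{-2\ep}-1}{1-v^2}
=\Gamma(1+\ep)\left[\frac{\pi^2}{8}+\frac74\zeta_3\,\ep+\OO(\ep^2)\right],
\label{C}
\end{equation}
in accordance with the factorized master integral of Ref.~\cite{BKO}.

\section{Two- and multiloop diagrams}
\label{diagrams}

\subsection{Series representations}

Let $\delta h_k=h_k^+-h_k^-$ and $\delta s_k=s_k^+-s_k^-$, which both vanish for $k=0$. Inserting Eq.~\eqref{Kdef} into Eqs.~\eqref{master}, \eqref{vertex}, and \eqref{box}, we obtain
\begin{align}
F_{001}&=\sum_{k=0}^\infty(m^2)^k\left[h_k^-(\nu)\,\MM(k+1)+(m^2)^\nu s_k^-(\nu)\,\MM(k+1+\nu)\right],
\label{ser2}\\
F_{011}&=\frac12\sum_{k=1}^\infty(m^2)^{k-1}\left[\delta h_k(-\ep)\,\MM(k+1)+(m^2)^{-\ep}\,\delta s_k(-\ep)\,\MM(k+1-\ep)\right],
\label{ser3}\\
F_{111}&=\frac{\MM(2-\ep)}{\Gamma(2-\ep)}\,C+F_{011}\Big|_{\MM\to\MM_1}\,.
\label{ser4}
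\end{align}
Up to powers of $k$, the coefficients in Eq.~\eqref{coef} are bounded by $4^k/(k!)^2$ for the upper sign and by $2^k/(k!)^2$ for the lower sign. Up to powers of $\rho$, both $W$ and $W_1$ decay like $\exp(-2\sqrt\rho\sum_jM_j)$. Termwise integration is thus justified for $\sqrt2\,m<\sum_jM_j$ in Eq.~\eqref{ser2} and for $2m<\sum_jM_j$ in Eqs.~\eqref{ser3} and \eqref{ser4}. These bounds are locally uniform away from the poles of the individual terms, so that the identities extend meromorphically to all $d$ and $a_j$.

For $N=2$ and $M_1=M_2=M$, the moments are given by a standard integral \cite{Watson},
\begin{equation}
\MM(s)=\frac{\Gamma(s)\Gamma(s-\nu_1)\Gamma(s-\nu_2)\Gamma(s-\nu_1-\nu_2)}{(M^2)^{s-\nu_1-\nu_2}\,\Gamma(a_1)\Gamma(a_2)\Gamma(2s-\nu_1-\nu_2)}\,,\qquad \nu_j=\nu+1-a_j\,.
\label{mom}
\end{equation}
Separating even and odd $k$ in the terms with $h_k^-$ then turns Eqs.~\eqref{ser2}--\eqref{ser4} into finite sums of generalized hypergeometric functions of $x$ and $-x^2/4$, for all complex $a_1$ and $a_2$.

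\subsection{Integral representations for equal masses}
\label{intrep}

From now on, $N=2$ and $m=M=1$. We denote the sunset with indices $a,b,c$ by $\sigma_{abc}(t)$, and a factor of $e^{2\ep\gamma_E}$ is understood in all $\ep$ expansions. The basic function is the sunset in two dimensions,
\begin{equation}
S(t)=\int_0^\infty d\rho\,f_0(t\rho)\,g_0(\rho)^3\,,
\end{equation}
which is analytic for $t<9$. We use two known properties \cite{BFT,LR,BBBG}, namely $S(1)=\pi^2/4$ and
\begin{equation}
(PS')'+(t-3)S=-6\,,\qquad P(t)=t(t-1)(t-9)\,.
\label{ode}
\end{equation}
We now prove Eq.~\eqref{six} with
\begin{equation}
S_*=S(-1)\,,\qquad S_*'=S'(-1)\,,\qquad V=\frac16\int_{-1}^1dt\,S(t)\,.
\end{equation}
The two-point part of this reduction is a form of the dimensional shift in Ref.~\cite{LR}. We include it to fix all constants.

At $\ep=0$, Eqs.~\eqref{rules} and \eqref{master} give $\sigma_{222}=S'$ and, after one integration by parts, $\sigma_{122}=S/3$. Dimensional analysis yields
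\begin{align}
3\sigma_{112}&=t\sigma_{111}'-(1-2\ep)\sigma_{111}\,,\label{e1}\\
2\sigma_{122}+2\sigma_{113}&=t\sigma_{112}'+2\ep\sigma_{112}\,,\label{e2}\\
\sigma_{222}+4\sigma_{123}&=t\sigma_{122}'+(1+2\ep)\sigma_{122}\,.\label{e3}
\end{align}
Bessel's equation, in the form $2G_{1,3}=\ep G_{1,2}+\rho G_{1,1}$, gives
\begin{equation}
2\sigma_{ab3}=\ep\sigma_{ab2}+t\sigma_{ab1}''+(2-\ep)\sigma_{ab1}'\,.
\label{e4}
\end{equation}
As $\sigma_{112}'$ is finite, Eqs.~\eqref{e3} and \eqref{e4} imply, up to $\OO(\ep)$,
\begin{equation}
(t\sigma_{112})''=2\sigma_{123}=\frac16\left[(t-3)S\right]'\,.
\label{e5}
\end{equation}
To find the boundary value, we integrate the derivative of $\rho^\nu(\nu g_\nu+g_{\nu-1})g_{\nu-1}^2$ over $\rho>0$, with $0<\ep<1$. This gives $2\nu\sigma_{112}(0)+3\sigma_{122}(0)=\Gamma(\ep)^2$, so that $\sigma_{112}(0)=\Lambda-S(0)/2+\OO(\ep)$. Integrating Eq.~\eqref{e5} twice and using Eq.~\eqref{ode}, we get
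\begin{equation}
\sigma_{112}=\Lambda-1-\frac16(t-1)(t-9)S'+\OO(\ep)\,.
\label{s112}
\end{equation}
Next, Eqs.~\eqref{e2} and \eqref{e4} and the derivative of Eq.~\eqref{e1} combine to
$(2-3\ep)\sigma_{111}'=\ep\sigma_{112}+(t-3)\sigma_{112}'-2\sigma_{122}$.
Inserting this into Eq.~\eqref{e1} leads to
\begin{equation}
\sigma_{111}=-\frac{3}{2\ep^2}+\frac{t-18}{4\ep}+\frac{13t}{8}-9-\frac{\pi^2}{4}
+\frac{(t-1)(t-9)}{12}\left[S+(t+3)S'\right]+\OO(\ep)\,.
\label{s111}
\end{equation}
At $t=-1$, Eqs.~\eqref{s112} and \eqref{s111} are the first line of Eq.~\eqref{six}.

By Eq.~\eqref{vertex}, $F_{01112}=\frac12\int_{-1}^1\sigma_{122}\,dt$ and $F_{01111}=\frac12\int_{-1}^1\sigma_{112}\,dt$. The first integral is $V$. In the second one, we integrate Eq.~\eqref{s112} by parts and use $\int_{-1}^1(t-3)S\,dt=-12-20S_*'$, which follows from Eq.~\eqref{ode}. This gives the second line of Eq.~\eqref{six}.

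For the boxes, let $\Delta=1+y(1-y)Q^2$. At $\ep=0$, we have $2\Pi_{12}=\int_0^1dy/\Delta$, $2\Pi_{13}=\int_0^1dy\,y^2/\Delta^2$, and $\Pi_{22}=\int_0^1dy\,y(1-y)/\Delta^2$, while $\Pi_{11}=\Gamma(\ep)\int_0^1dy\,\Delta^{-\ep}$ in general. Integration by parts in $y$ shows that
\begin{equation}
\frac{1-2\Pi_{12}}{Q^2}=2\Pi_{13}-\Pi_{22}\,,\qquad
\Pi_{11}=\Gamma(\ep)+2-(Q^2+4)\Pi_{12}+\OO(\ep)\,.
\label{bub}
\end{equation}
By Eq.~\eqref{e5}, $2\sigma_{123}-\sigma_{222}=[(t-9)S]'/6$ is a total derivative. Hence, Eqs.~\eqref{vertex} and \eqref{box} give
\begin{align}
F_{11112}&=\frac C2-\frac{1}{24}\Big[(t-9)S\Big]_{-1}^{1}+\OO(\ep)\,,\nonumber\\
F_{11111}&=\left[\Gamma(\ep)+2\right]C-V-4F_{11112}+\OO(\ep)\,.
\label{boxes}
\end{align}
With Eq.~\eqref{C} and $S(1)=\pi^2/4$, this is the third line of Eq.~\eqref{six}.

\subsection{Hypergeometric series and the $L$-value}
\label{hyper}

It remains to evaluate $S_*$, $S'_*$, and $V$. We extend
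\begin{equation}
g_0(u)=-(\ln|u|+2\gamma_E)f_0(u)+2\sum_{k=1}^\infty\frac{u^k}{(k!)^2}\sum_{j=1}^k\frac1j
\label{g0}
\end{equation}
and $g_1=-g_0'$ to negative $u$ by this formula, so that Eq.~\eqref{rules} remains valid for $f_0,f_1,g_0,g_1$. We then introduce a companion of the sunset, in which the external line and one internal line exchange their roles,
\begin{equation}
\tilde S(t)=\int_0^\infty d\rho\,g_0(t\rho)\,f_0(\rho)\,g_0(\rho)^2\,.
\end{equation}
The idea is that $S+3\tilde S$ is a period of the elliptic curve, while $S-\tilde S$ is a power series without logarithms at threshold kinematics. Indeed, the function $H=S+3\tilde S$ has the following properties, which are proved in Appendices~\ref{appA} and \ref{appB}. It solves $(PH')'+(t-3)H=0$ on $(-1,0)$ and $(0,1)$, and
\begin{equation}
H(-1)=\frac{2\pi\bK}{5^{1/4}}\,,\qquad
\frac{H'(-1)}{H(-1)}=\frac{5-3\sqrt5}{20}+\frac{3\sqrt5}{10}\,\frac{\bE}{\bK}\,,\qquad
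\int_{-1}^1dt\,H(t)=30\LL\,.
\label{Hprop}
\end{equation}

\paragraph{The constant $S_*$.}
Consider the odd part of $\KK_0^-$,
\begin{equation}
\cA(u)=\frac12\left[f_0(-u)g_0(u)-f_0(u)g_0(-u)\right]=\sum_{n=0}^\infty\alpha_nu^{2n+1}\,.
\end{equation}
The logarithms in Eq.~\eqref{g0} cancel here. For $\nu\to0$, the terms with even $k$ in Eq.~\eqref{Kdef} combine into $u^k$ and $u^k\ln u$. Therefore,
\begin{equation}
\alpha_n=h^-_{2n+1}(0)=\frac{(-1)^n\pi}{2\,(2n+1)!\,\Gamma(n+\frac32)^2}\,.
\end{equation}
By Eq.~\eqref{mom}, the moments $\mu_k=\int_0^\infty\rho^kg_0^2\,d\rho$ equal $(k!)^4/(2k+1)!$. The duplication formula then gives $\alpha_n\mu_{2n+1}=w_n$. Termwise integration is allowed, as $|\alpha_n|$ is of order $2^{2n}/[(2n+1)!]^2$ up to powers of $n$. We obtain
\begin{equation}
S(-1)-\tilde S(-1)=2\int_0^\infty d\rho\,\cA\,g_0^2=2\sum_{n=0}^\infty w_n\,.
\end{equation}
Since $4S=H+3(S-\tilde S)$, Eq.~\eqref{resS} follows.

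\paragraph{The constant $V$.}
From Eq.~\eqref{rules}, we have
\begin{equation}
\int_{-1}^1dt\,f_0(t\rho)=f_1(\rho)+f_1(-\rho)\,,\qquad
\int_{-1}^1dt\,g_0(t\rho)=-g_1(\rho)-g_1(-\rho)\,.
\end{equation}
The contributions from $t=1$, which correspond to on-shell diagrams, combine into the Wronskian $f_1g_0+f_0g_1=1/\rho$. Thus,
\begin{equation}
\int_{-1}^1dt\,(S-\tilde S)=\int_0^\infty d\rho\left[X(\rho)+\frac1\rho\right]g_0(\rho)^2\,,\qquad
X(u)=f_1(-u)g_0(u)+f_0(u)g_1(-u)\,.
\label{diffint}
\end{equation}
To express $X$ through $\cA$, let $Z(u)=f_1(-u)g_0(u)-f_0(-u)g_1(u)$. Equation~\eqref{rules} gives
\begin{equation}
2(X+\cA')=Z(u)-Z(-u)\,,\qquad (uZ)'=2\KK_0^-\,,\qquad \lim_{u\to0}uZ=-1\,.
\end{equation}
Consequently,
\begin{equation}
X(u)+\frac1u=\frac2u\int_0^udv\,\cA(v)-\cA'(u)
=\sum_{n=0}^\infty\alpha_n\left[\frac{u^{2n+1}}{n+1}-(2n+1)u^{2n}\right].
\end{equation}
We insert this into Eq.~\eqref{diffint} and use $\mu_{2n}/\mu_{2n+1}=2(4n+3)/(2n+1)^3$ to find
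\begin{equation}
\int_{-1}^1dt\,(S-\tilde S)=\sum_{n=0}^\infty w_n\left[\frac{1}{n+1}-\frac{2(4n+3)}{(2n+1)^2}\right]
=-\sum_{n=0}^\infty w_n\,\frac{4n^2+10n+5}{(n+1)(2n+1)^2}\,.
\end{equation}
Now $24V=\int_{-1}^1H\,dt+3\int_{-1}^1(S-\tilde S)\,dt$, and Eq.~\eqref{Hprop} gives Eq.~\eqref{resV}.

\paragraph{The constant $S'_*$.}
Let $\Omega=P\,(HS'-H'S)$. By Eq.~\eqref{ode} and the homogeneous equation for $H$, we have $\Omega'=-6H$ on $(-1,0)$ and $(0,1)$. Near $t=0$, Eq.~\eqref{g0} shows that $H=H_1\ln|t|+H_2$ with analytic $H_1$ and $H_2$. Since $P(0)=0$, the function $\Omega$ is continuous there. At $t=1$, both $S$ and $\tilde S$ are analytic, so that $\Omega(1)=0$. Hence, $\Omega(-1)=6\int_{-1}^1H\,dt=180\LL$. With $P(-1)=-20$, this reads
\begin{equation}
H'(-1)\,S_*-H(-1)\,S_*'=9\LL\,,
\end{equation}
which is Eq.~\eqref{resSp} by Eq.~\eqref{Hprop}. This completes the proof of Eqs.~\eqref{six}--\eqref{resV}.

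\subsection{Comparison with earlier results}

The terms of both series decrease like $4^{-n}$, so that a few digits are easily obtained by hand. The ${}_3F_2$ series in Eq.~\eqref{resS} equals $0.901335$, and the sum in Eq.~\eqref{resV} equals $1.629461$. With $\bK\approx1.700335$, $\bE\approx1.455865$, and $\LL\approx0.788714$, we get
\begin{equation}
S_*\approx2.23679\,,\qquad S_*'\approx0.10015\,,\qquad V\approx0.78221\,.
\end{equation}
The finite parts of $F_{00111}$, $F_{00112}$, $F_{01111}$, and $F_{01112}$ are then $-9.0306$, $-0.0114$, $0.1522$, and $0.7822$. They agree with the values of $\Sigma_{111}$, $-\Sigma_{112}$, $-\Sigma_{1111}$, and $\Sigma_{1112}$ in Ref.~\cite{KKOV}. This comparison is only a check and plays no role in the proof.

For the boxes, we find
\begin{equation}
F_{11111}\approx\frac{\pi^2}{8\ep}+1.7595\,,\qquad F_{11112}\approx0.5073\,,
\end{equation}
whereas the values printed in Ref.~\cite{KKOV} correspond to $1/(2\ep)-0.3441$ and $0.1405$. The latter numbers follow from Eq.~\eqref{boxes} if $C$ is replaced by $\Gamma(1+\ep)/2$, which is the one-loop triangle at $q_1\cdot q_2=0$. However, the pole of $F_{11111}$ must be the pole of the bubble times the triangle at threshold. That triangle equals $\pi^2/8$, as is also stated in the one-loop part of Ref.~\cite{KKOV}. The four-point constants given there should therefore be replaced by those in Eq.~\eqref{six}.

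\section{Conclusions}
\label{conclusion}

We evaluated the finite parts of the equal-mass sunset, vertex, and box diagrams of Ref.~\cite{KKOV} in closed form. The eight elliptic sums used before are replaced by two hypergeometric series and classical constants, and all harmonic sums disappear. The two sunsets and the dotted box involve a single ${}_3F_2$ series. The second series occurs only in the vertex constant $V$, where it is accompanied by $\frac54L(E_{20},2)$. For unequal masses, we obtained convergent series that are exact in $d$ and valid at any loop order in the insertion.

Some questions remain open. We have not reduced the $\OO(\ep)$ terms at equal masses, and we make no claim about the algebraic independence of the remaining constants. For $N\ge3$, the series contain vacuum moments that are in general not products of $\Gamma$ functions. It would also be of interest to look for $L(E_{20},2)$ in the other elliptic master integrals of Ref.~\cite{ABDO} and in the full parapositronium amplitude.

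\appendix

\section{The sum rule and the Mahler measure}
\label{appA}

Let $R=|1+z_1+z_2|$, let $\langle\cdot\rangle$ denote the average over $|z_1|=|z_2|=1$, and define
\begin{equation}
\varpi(t)=\left\langle\frac{1}{R^2-t}\right\rangle,\qquad t\in\mathbb{C}\setminus[0,9]\,.
\end{equation}
We show that
\begin{equation}
H(t)=2\pi^2\re\varpi(t+i0)\qquad\text{for }-1\le t<1\,,\ t\ne0\,.
\label{sumrule}
\end{equation}
For $t<0$, this is essentially contained in Proposition~4.1.3 of Ref.~\cite{Zhou}, and the Wick rotation below follows the method of that paper. We give the argument because we need the identity on both sides of $t=0$.

Let $b>0$. From $\langle J_0(Rr)\rangle=J_0(r)^3$ and $\int_0^\infty rK_0(br)J_0(Rr)\,dr=1/(b^2+R^2)$, we have
\begin{equation}
\varpi(-b^2)=\int_0^\infty dr\,rK_0(br)J_0(r)^3\,.
\end{equation}
Put $k_\pm=K_0(\mp ir)$. For real $r$, these are complex conjugates and $J_0=(2/\pi)\im k_+$, so that $J_0^3=-(2/\pi^3)\im(k_+^3-3k_+^2k_-)$. In the first quadrant, $rK_0(br)(k_+^3-3k_+^2k_-)$ is analytic and decays like $\exp(-b\re r-\im r)$. We may thus rotate the contour to $r=is$, where
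\begin{equation}
k_+=K_0(s)\,,\qquad k_-=K_0(s)-i\pi I_0(s)\,,\qquad K_0(ibs)=-\frac\pi2\left[Y_0(bs)+iJ_0(bs)\right].
\end{equation}
Taking the imaginary part, we obtain
\begin{equation}
2\pi^2\varpi(-b^2)=4\int_0^\infty ds\,s\left[J_0(bs)K_0(s)^3-\frac{3\pi}{2}\,Y_0(bs)I_0(s)K_0(s)^2\right].
\end{equation}
With $\rho=s^2/4$ and $g_0(-u)=-\pi Y_0(2\sqrt u)$, the right-hand side is $H(-b^2)$.

To pass to $t>0$, let $\Phi(t)$ be obtained from $S+3\tilde S$ by replacing $\ln|t|$ in Eq.~\eqref{g0} with $\ln t-i\pi$. The defining integrals converge and are analytic for $0<|t|<1$ and $0\le\arg t\le\pi$. On the negative axis, $\Phi=H=2\pi^2\varpi$. By the identity theorem, $\Phi=2\pi^2\varpi$ in the upper half of the unit disk. On $(0,1)$, we have $\re\Phi=H$, which proves Eq.~\eqref{sumrule}.

For $|t|>9$, we have $\varpi=-\sum_ku_kt^{-k-1}$ with $u_k=\langle R^{2k}\rangle$. These moments obey the recurrence \cite{BSWZ}
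\begin{equation}
(k+1)^2u_{k+1}=(10k^2+10k+3)u_k-9k^2u_{k-1}\,,
\end{equation}
which is equivalent to $(P\varpi')'+(t-3)\varpi=0$. By analytic continuation and Eq.~\eqref{sumrule}, $H$ solves the same equation.

Finally, consider the Mahler measure
\begin{equation}
\mathrm{m}(\kappa)=\big\langle\ln|(1+z_1)(1+z_2)(z_1+z_2)-\kappa z_1z_2|\big\rangle\,.
\end{equation}
On the torus, $z_1z_2R^2=(1+z_1)(1+z_2)(z_1+z_2)+z_1z_2$, so that $\mathrm{m}(t-1)=\re\langle\ln(R^2-t)\rangle$. The derivative of $\langle\ln(R^2-t)\rangle$ is $-\varpi(t)$, and the Mahler measure is continuous in the coefficients of the polynomial \cite{BoydCont}. As $H$ has only a logarithmic singularity at $t=0$, integration of Eq.~\eqref{sumrule} gives
\begin{equation}
\int_{-1}^1dt\,H(t)=2\pi^2\left[\mathrm{m}(-2)-\mathrm{m}(0)\right].
\end{equation}
Here, $\mathrm{m}(0)=0$ by Jensen's formula. The other value is one of the conductor-20 evaluations conjectured by Boyd \cite{Boyd} and established by Rogers and Zudilin \cite{RZ},
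\begin{equation}
\mathrm{m}(-2)=\frac{15}{\pi^2}\,L(E_{20},2)\,.
\end{equation}
This proves the last relation in Eq.~\eqref{Hprop}.

\section{The period at $t=-1$}
\label{appB}

Let $t<0$ and $w=|1+z_1|^2$, so that $R^2=1+w+2\sqrt w\cos\theta$ with uniformly distributed $\theta$. Averaging over $\theta$ and applying formula 259.00 of Ref.~\cite{BF}, we find
\begin{equation}
\varpi(t)=\frac1\pi\int_0^4\frac{dw}{\sqrt{w(4-w)\left[(w+1-t)^2-4w\right]}}=\frac{2K(\lambda)}{\pi\sqrt\Theta}\,,
\end{equation}
where $K(\lambda)$ is the complete integral of the first kind with squared modulus $\lambda$, and
\begin{equation}
\Theta=(1-t)^{3/2}(9-t)^{1/2}\,,\qquad \lambda=\frac12+\frac{3+6t-t^2}{2\Theta}\,.
\end{equation}
At $t=-1$, we have
\begin{equation}
\Theta=4\sqrt5\,,\qquad \frac{\Theta'}{\Theta}=-\frac45\,,\qquad
\lambda=\frac{5-\sqrt5}{10}\,,\qquad \lambda'=\frac{3}{5\sqrt5}\,,\qquad \lambda(1-\lambda)=\frac15\,.
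\end{equation}
Together with $dK/d\lambda=[E-(1-\lambda)K]/[2\lambda(1-\lambda)]$ and Eq.~\eqref{sumrule}, these values give the first two relations in Eq.~\eqref{Hprop}.

\begin{thebibliography}{99}

\bibitem{BKV3} S.~Bloch, M.~Kerr, and P.~Vanhove, \emph{A Feynman integral via higher normal functions}, arXiv:1406.2664.

\bibitem{Zhou} Y.~Zhou, \emph{Wick rotations, Eichler integrals, and multi-loop Feynman diagrams}, arXiv:1706.08308.

\bibitem{KKOV} B.~A.~Kniehl, A.~V.~Kotikov, A.~I.~Onishchenko, and O.~L.~Veretin, \emph{Two-loop diagrams in non-relativistic QCD with elliptics}, arXiv:1907.04638.

\bibitem{KKOV05} B.~A.~Kniehl, A.~V.~Kotikov, A.~Onishchenko, and O.~Veretin, \emph{Two-loop sunset diagrams with three massive lines}, arXiv:hep-ph/0510235.

\bibitem{KK} M.~Yu.~Kalmykov and B.~A.~Kniehl, \emph{Counting the number of master integrals for sunrise diagrams via the Mellin--Barnes representation}, arXiv:1612.06637.

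\bibitem{BKO} M.~A.~Bezuglov, A.~V.~Kotikov, and A.~I.~Onishchenko, \emph{On series and integral representations of some NRQCD master integrals}, arXiv:2205.14115.

\bibitem{CJQ} L.-B.~Chen, J.~Jiang, and C.-F.~Qiao, \emph{Two-loop integrals for CP-even heavy quarkonium production and decays: elliptic sectors}, arXiv:1712.03516.

\bibitem{Bezuglov} M.~A.~Bezuglov, \emph{Calculation of master integrals in terms of elliptic multiple polylogarithms}, arXiv:2003.05367.

\bibitem{CMK} L.~G.~J.~Campert, F.~Moriello, and A.~Kotikov, \emph{Sunrise integral with two internal masses and pseudo-threshold kinematics in terms of elliptic polylogarithms}, arXiv:2011.01904.

\bibitem{ABDO} S.~Abreu, M.~Becchetti, C.~Duhr, and M.~A.~Ozcelik, \emph{Two-loop master integrals for pseudo-scalar quarkonium and leptonium production and decay}, arXiv:2206.03848.

\bibitem{BV} S.~Bloch and P.~Vanhove, \emph{The elliptic dilogarithm for the sunset graph}, arXiv:1309.5865.

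\bibitem{Vanhove} P.~Vanhove, \emph{The physics and the mixed Hodge structure of Feynman integrals}, arXiv:1401.6438.

\bibitem{BKV} S.~Bloch, M.~Kerr, and P.~Vanhove, \emph{Local mirror symmetry and the sunset Feynman integral}, arXiv:1601.08181.

\bibitem{RZ} M.~Rogers and W.~Zudilin, \emph{From $L$-series of elliptic curves to Mahler measures}, Compos.\ Math.\ {\bf 148} (2012) 385, arXiv:1012.3036.

\bibitem{GKP} S.~Groote, J.~G.~K\"orner, and A.~A.~Pivovarov, Annals Phys.\ {\bf 322} (2007) 2374.

\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{BFT} D.~J.~Broadhurst, J.~Fleischer, and O.~V.~Tarasov, Z.~Phys.\ C {\bf 60} (1993) 287.

\bibitem{LR} S.~Laporta and E.~Remiddi, Nucl.\ Phys.\ B {\bf 704} (2005) 349.

\bibitem{BBBG} D.~H.~Bailey, J.~M.~Borwein, D.~Broadhurst, and M.~L.~Glasser, \emph{Elliptic integral evaluations of Bessel moments}, arXiv:0801.0891.

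\bibitem{BSWZ} J.~M.~Borwein, A.~Straub, J.~Wan, and W.~Zudilin, \emph{Densities of short uniform random walks}, Canad.\ J.\ Math.\ {\bf 64} (2012) 961.

\bibitem{BoydCont} D.~W.~Boyd, \emph{Uniform approximation to Mahler's measure in several variables}, Canad.\ Math.\ Bull.\ {\bf 41} (1998) 125.

\bibitem{Boyd} D.~W.~Boyd, \emph{Mahler's measure and special values of $L$-functions}, Experiment.\ Math.\ {\bf 7} (1998) 37.

\bibitem{BF} P.~F.~Byrd and M.~D.~Friedman, \emph{Handbook of Elliptic Integrals for Engineers and Scientists}, 2nd ed., Springer, 1971.

\end{thebibliography}

\end{document}
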